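\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[letterpaper, margin=0.85in]{geometry}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\REF}{\mathsf{REF}}
\newcommand{\GRef}{\mathsf{GRef}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Sent}{\mathrm{Sent}^{+}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title[]{Truth and iterated reflection over set theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The theory $\CT_{\ast}[\sU]$ extends a set theory $\sU$ by a compositional truth predicate that holds of all theorems of $\sU$. Enayat showed that the set-theoretical consequences of $\CT_{\ast}[\ZFC]$ are axiomatized by $\REF^{\omega}(\ZFC)$, the union of the finite iterates of uniform reflection over $\ZFC$. We give a short, self-contained proof. It does not need the axiom of choice in the base theory, so it also answers Enayat's question about $\ZF$.\medskip

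\noindent\textbf{Main Theorem.}~\textit{Let $\sU$ be $\ZF$, $\ZFC$, or any other primitive recursive extension of $\ZF$ in the language of set theory. For every sentence $\varphi$ of that language,}
\[
\CT_{\ast}[\sU]\vdash\varphi\quad\text{\textit{if and only if}}\quad\REF^{\omega}(\sU)\vdash\varphi .
\]
\end{abstract}

\heading{1.~INTRODUCTION}

What can be proved about sets from Tarski's clauses together with the statement that every theorem of set theory is true? For Peano Arithmetic the corresponding question was answered by Kotlarski \cite{Ko}, and other proofs of his theorem were found by Beklemishev and Pakhomov \cite{BP} and by \L e\l yk \cite{Le}. For $\ZFC$ the answer is Theorem B (Theorem 8.8) of Enayat's paper \cite{En}, which is the case $\sU=\ZFC$ of the Main Theorem. The case $\sU=\ZF$ is left open there as Question 11.1.\medskip

Enayat's conservativity argument is modelled on \L e\l yk's. It produces a chain of models carrying longer and longer partial truth classes. Each model is built inside its predecessor by two applications of a completeness theorem for proper class theories. This requires a global well-ordering, which is added by class forcing, and that is where choice is used. The converse inclusion depends on the equivalences in \cite[Section 6]{En} between disjunctive correctness, a form of bounded induction, and closure of truth under deductions.\medskip

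The proof given here uses none of this machinery, and no result of \cite{En}. For conservativity we stay in one countable recursively saturated model $\cM$. We consider the sentences that $\cM$ can derive from finitely iterated reflection and truths of standard depth. If every instance $\varphi(\dot a)$ is such a sentence, then saturation bounds the number of iterations needed, and further reflection yields $\forall v\,\varphi(v)$. So Henkin witnesses can be chosen in $\cM$ itself, and the resulting complete theory is the required truth class. For the converse, a counting argument shows that if the theorems of a theory are true, then so are the theorems of its reflection extension.\medskip

The method has classical sources. Building a satisfaction class from an infinitary rule and recursive saturation is due to Kotlarski, Krajewski, and Lachlan \cite{KKL}. The closest precedent is Kotlarski's original argument \cite{Ko}, which does this with finite iterations of the $\omega$-rule; for the connection of that rule with reflection see Smory\'nski \cite{Sm}. The choice of witnesses is that of the Henkin--Orey theorem \cite{He,Or}. Lemma 3.1 adapts Feferman's reduction \cite{Fe} of uniform reflection to a formalized $\omega$-rule. Our contribution is to make this route work over set theory, where most objects have no numeral and constants are uninterpreted symbols. That is the purpose of Lemmas 3.2 and 4.2. The plan is as follows.

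\begin{itemize}
\item Section 2 fixes the definitions.
\item Section 3 derives $\REF^{\omega}(\sU)$ in $\CT_{\ast}[\sU]$.
\item Section 4 constructs the truth class and completes the proof.
\item Section 5 records two questions.
\end{itemize}

\heading{2.~PRELIMINARIES}

\noindent Syntax is formalized in $\ZF$, with $\lnot,\vee,\exists$ as primitives. We write $\mathbb{N}$ for the standard natural numbers and $\omega$ for the natural numbers of the theory in which we are arguing.

\entry{2.1.~Definition}(Syntax).

\begin{enumerate}
\item[\textbf{(a)}] Every set $a$ has a constant $\dot a$, and $\Sent$ is the class of sentences built from $=$, $\in$, and these constants. A formula is \textit{pure} if it has no constants. Pure formulae are identified with their codes in $\omega$. If $\gamma$ is pure and the assignment $\alpha$ is defined on its free variables, then $\gamma\ast\alpha$ is the sentence obtained by substituting the constant for $\alpha(z)$ for each free variable $z$.\smallskip

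\item[\textbf{(b)}] The \textit{numeral} $\overline{e}$ of $e\in\omega$ is the defined term given by $\overline{0}=\varnothing$ and $\overline{e+1}=\overline{e}\cup\{\overline{e}\}$. Defined terms are eliminated as usual, so $\psi(\overline{e})$ is pure whenever $\psi$ is. When a pure formula mentions a particular formula, it does so by a numeral. Numerals should not be confused with constants: $\ZF$ has no axioms about constants, and proves neither $\dot e=\overline{e}$ nor $\dot 0\neq\dot 1$.\smallskip

\item[\textbf{(c)}] $\sU$ and $\sW$ denote theories presented as $\ZF$ plus a primitive recursive set of pure sentences. $\Prov_{\sW}(\sigma)$ says that $\sigma\in\Sent$ is derivable from $\sW$ in first order logic.
\end{enumerate}

\entry{2.2.~Definition}(Truth theories). The axioms $\CT^{-}$ say that the new predicate $\sT$ holds only of members of $\Sent$, and that for all sets $a,b$ and all sentences $\sigma$, $\tau$, $\exists v\,\varphi(v)$ in $\Sent$,
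\begin{gather*}
\sT(\dot a=\dot b)\leftrightarrow a=b,\qquad \sT(\dot a\in\dot b)\leftrightarrow a\in b,\qquad \sT(\lnot\sigma)\leftrightarrow\lnot\sT(\sigma),\\
\sT(\sigma\vee\tau)\leftrightarrow\sT(\sigma)\vee\sT(\tau),\qquad \sT(\exists v\,\varphi(v))\leftrightarrow\exists x\,\sT(\varphi(\dot x)).
\end{gather*}
We put
\[
\GRef_{\sW}:=\forall\sigma\,(\Prov_{\sW}(\sigma)\rightarrow\sT(\sigma)),\qquad \CT_{\ast}[\sW]:=\sW+\CT^{-}+\GRef_{\sW}.
\]
No scheme is extended to formulae containing $\sT$. For each standard pure $\gamma$, induction on $\gamma$ in the metatheory shows that $\ZF+\CT^{-}$ proves $\sT(\gamma(\dot z_1,\dots,\dot z_r))\leftrightarrow\gamma(z_1,\dots,z_r)$. We refer to this as \textit{disquotation}.\footnote{By disquotation and the deduction theorem, $\CT_{\ast}[\ZFC]$ is equivalent to $\CT_{\ast}[\ZF]$ plus the axiom of choice.}

\entry{2.3.~Definition and Basic Fact}(Partial truth). The \textit{depth} of a formula is the height of its parsing tree, atomic formulae having depth $1$. The pure formulae $\True_k(\sigma)$, for $k\geq1$, are defined by recursion. $\True_1$ defines the class of true atomic sentences. $\True_{k+1}$ adds to $\True_k$ the following sentences of depth $k+1$: negations of sentences outside $\True_k$, disjunctions with a disjunct in $\True_k$, and existential sentences with an instance in $\True_k$. For every $k$ and every pure $\gamma$,
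\begin{equation}
\ZF\vdash\forall\vec z\,\bigl[\True_k(\gamma(\dot z_1,\dots,\dot z_r))\rightarrow\gamma(z_1,\dots,z_r)\bigr],\ \text{with $\leftrightarrow$ if $\gamma$ has depth at most $k$.}\tag{TB}
\end{equation}
The biconditionals are obtained by induction on $k$, unfolding one clause at each step. If $\gamma$ has depth greater than $k$, the antecedent is refutable. This construction of derivations is primitive recursive, so (TB) is also available inside $\ZF$, as a statement about all $k$ and $\gamma$.

\entry{2.4.~Definition}(Reflection, as in \cite[Definition 8.1]{En}). Let $\Prov_{\sW+\True_k}$ express derivability from $\sW$ together with the sentences in $\True_k$. The theory $\REF(\sW)$ consists of $\sW$ and the axioms
\[
\mathrm{REF}_{k,\varphi}:=\forall x\,\bigl[\Prov_{\sW+\True_k}(\varphi(\dot x))\rightarrow\varphi(x)\bigr],
\]
for $k\geq1$ and pure $\varphi(x)$. It is again a theory of the kind described in 2.1(c). Put
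\[
\sU_0:=\sU,\qquad \sU_{n+1}:=\REF(\sU_n),\qquad \REF^{\omega}(\sU):=\bigcup_{n\in\mathbb{N}}\sU_n .
\]

\heading{3.~FROM TRUTH TO ITERATED REFLECTION}

\noindent We show that every theorem of $\REF(\sW)$ is obtained from $\sW$ by a single use of the $\omega$-rule, and that the conclusion of such a use is true.

\entry{3.1.~Lemma.}\textit{$\ZF$ proves: if $\REF(\sW)\vdash\sigma$, then there is a pure formula $\psi(x)$ such that}
\begin{enumerate}
\item[$(i)$] $\sW\vdash\psi(\overline{e})$ \textit{for every} $e\in\omega$, \textit{and}
\item[$(ii)$] $\sW\vdash(\forall x\in\omega\ \psi(x))\rightarrow\sigma$.
\end{enumerate}

\entry{Proof.}A derivation of $\sigma$ uses finitely many axioms outside $\sW$, and $(i)$ is preserved under finite conjunctions. So we may assume that $\sigma$ is $\mathrm{REF}_{k,\varphi}$.

Call $e\in\omega$ a \textit{certificate} if it codes a triple $(\Gamma,z,p)$, where $\Gamma$ is a finite set of pure formulae, $z$ is a variable not occurring in $\varphi$, and $p$ is a constant-free derivation from $\sW$ of the universal closure of $\bigwedge\Gamma\rightarrow\varphi(z)$. This property of $e$ is primitive recursive. Let $\psi(x)$ say:

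\begin{quote}
if $x$ is a certificate $(\Gamma,z,p)$, and $\alpha$ is an assignment to $z$ and the free variables of $\Gamma$ such that $\True_k(\gamma\ast\alpha)$ for all $\gamma\in\Gamma$, then $\varphi(\alpha(z))$.
\end{quote}

$(i)$ If $e$ is not a certificate, then $\ZF$ proves that $\overline{e}$ is not one, and so proves $\psi(\overline{e})$. If $e$ is a certificate $(\Gamma,z,p)$, then $\ZF$ verifies its decoding, and $\sW$ proves $\psi(\overline{e})$ as follows. Given $\alpha$, use (TB) to pass from each of the finitely many hypotheses $\True_k(\gamma\ast\alpha)$ to the formula $\gamma$ itself, at the values given by $\alpha$. Then apply the conclusion of $p$ to get $\varphi(\alpha(z))$.

$(ii)$ Argue in $\sW+\forall x\in\omega\ \psi(x)$, and suppose $\Prov_{\sW+\True_k}(\varphi(\dot a))$. By the deduction theorem there are a finite $\Delta\subseteq\True_k$ and a derivation of $\bigwedge\Delta\rightarrow\varphi(\dot a)$ from $\sW$. Replace its constants by distinct new variables, with $z$ replacing $\dot a$, and generalize. This gives a certificate $(\Gamma,z,p)$. Let $\alpha$ send each new variable to the set whose constant it replaced. Then $\gamma\ast\alpha\in\Delta$ for all $\gamma\in\Gamma$, and $\alpha(z)=a$. Hence $\psi$ yields $\varphi(a)$.\done

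\entry{3.2.~Lemma.}\textit{$\CT_{\ast}[\sW]$ proves: if $\psi(x)$ is pure and $\sW\vdash\psi(\overline{e})$ for every $e\in\omega$, then $\sT(\forall x\in\omega\ \psi(x))$.}

\entry{Proof.}By the compositional axioms and disquotation for $x\in\omega$, it suffices to prove $\sT(\psi(\dot c))$ for an arbitrary $c\in\omega$. The hypothesis concerns numerals, and we pass to constants by counting. The sentence
\[
\exists y\,\exists m\,\Bigl[\Bigl(\bigwedge_{e\leq c}\dot e\in y\Bigr)\ \wedge\ \bigl(m\in\omega\wedge|y|\leq m\bigr)\ \wedge\ \forall x\in m\ \psi(x)\Bigr]
\]
is a theorem of $\sW$: take $y=\{\dot 0,\dots,\dot c\}$ and $m=\overline{c+1}$. It is therefore true, so there are sets $y$ and $m$ whose constants make each of the three displayed conjuncts true.

For each $e\leq c$, the implication from the first conjunct to $\dot e\in\dot y$ is logically valid, hence true; so $e\in y$. Disquotation for the second conjunct gives $m\in\omega$ and $|y|\leq m$. Thus $c+1\leq|y|\leq m$, that is, $c\in m$. The third conjunct now gives $\sT(\psi(\dot c))$.\done

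\entry{3.3.~Theorem.}$\CT_{\ast}[\sU]\vdash\REF^{\omega}(\sU)$.

\entry{Proof.}Argue in $\CT_{\ast}[\sW]$. Given a theorem $\sigma$ of $\REF(\sW)$, take $\psi$ as in Lemma 3.1. The sentence $\forall x\in\omega\ \psi(x)$ is true by Lemma 3.2, and the implication in 3.1$(ii)$ is true by $\GRef_{\sW}$. Hence $\sigma$ is true.

So $\CT_{\ast}[\sW]$ proves $\GRef_{\REF(\sW)}$, and by disquotation it proves each axiom of $\REF(\sW)$. In other words, $\CT_{\ast}[\sW]\vdash\CT_{\ast}[\REF(\sW)]$. Induction in the metatheory gives $\CT_{\ast}[\sU]\vdash\CT_{\ast}[\sU_n]$ for all $n\in\mathbb{N}$.\done

\heading{4.~FROM ITERATED REFLECTION TO TRUTH}

\entry{4.1.~Definition.}Fix $d\in\mathbb{N}$ bounding the depths of the negated atomic formulae and of the four formulae
\[
x=\varnothing,\qquad y=x\cup\{x\},\qquad z=\langle x,y\rangle,\qquad \text{``$w$ is a function and $w(x)=z$''}.
\]
By (TB), $\ZF$ proves that all true instances of these formulae belong to $\True_d$. For standard $n\geq d$, let
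\[
\PR_n(\sigma):=\Prov_{\sU_n+\True_n}(\sigma).
\]
The sequence of formulae $\PR_n$ is recursive, and $\ZF\vdash\forall\sigma\,(\PR_n(\sigma)\rightarrow\PR_{n+1}(\sigma))$ for each $n$.

\entry{4.2.~Lemma.}\textit{For each standard $n\geq d$ there is a standard $m>n$ such that $\ZF$ proves: for every formula $\varphi(v)$, possibly containing constants,}
\[
\bigl(\forall a\ \PR_n(\varphi(\dot a))\bigr)\ \rightarrow\ \PR_m(\forall v\,\varphi(v)).
\]

\entry{Proof.}The point is that the antecedent is itself a truth whose depth does not depend on $\varphi$, so it can be used as a premise at a higher level. Let
\[
H(f,w):=\forall v\,\forall x\,\bigl[x=\langle v,w\rangle\rightarrow\PR_n(f(\dot x))\bigr],
\]
where $f(\dot x)$ is the result of substituting $\dot x$ for the free variable of the formula coded by $f$. Choose $m>n$ bounding the depth of $H$. From now on we argue in $\ZF$.

Reflection axioms concern pure formulae, so we first collect the constants of $\varphi$ into one parameter. Write $\varphi(v)$ as $\gamma(v,\dot a_0,\dots,\dot a_{r-1})$ with $\gamma$ pure, and let $s=\langle a_e:e<r\rangle$. Let $\rho(x)$ be the pure formula saying that $x$ is a pair $\langle v,w\rangle$ such that $\gamma(v,w(\overline{0}),\dots,w(\overline{r-1}))$. The true instances of the first two formulae displayed in 4.1 give, by induction on $e$,
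\begin{equation}
\ZF+\True_d\vdash\dot e=\overline{e}\qquad\text{for all }e\in\omega.\tag{1}
\end{equation}
For $e<r$ the sentence $\dot s(\dot e)=\dot a_e$ is also in $\True_d$. Together with (1), this gives
\begin{equation}
\ZF+\True_d\vdash\forall v\,\bigl[\varphi(v)\leftrightarrow\rho(\langle v,\dot s\rangle)\bigr].\tag{2}
\end{equation}

Now assume $\PR_n(\varphi(\dot a))$ for all $a$. If $p=\langle a,s\rangle$, then the sentence $\dot p=\langle\dot a,\dot s\rangle$ is in $\True_d$, so $\PR_n(\rho(\dot p))$ holds by (2). Thus $H(\rho,s)$ holds, and by (TB) the sentence $H(\dot\rho,\dot s)$ is in $\True_m$. By (1), the theory $\sU_m+\True_m$ proves $H(\overline{\rho},\dot s)$. This theory also contains the following axiom of $\sU_{n+1}$, in which we display the numeral:
\[
\forall x\,\bigl[\PR_n(\overline{\rho}(\dot x))\rightarrow\rho(x)\bigr].
\]
Hence it proves $\forall v\,\rho(\langle v,\dot s\rangle)$, and by (2) it proves $\forall v\,\varphi(v)$.\done

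\noindent Recall that a model is \textit{recursively saturated} if it realizes every finitely satisfiable recursive set of formulae in one free variable and finitely many parameters.

\entry{4.3.~Theorem.}\textit{Every countable recursively saturated model $\cM$ of $\REF^{\omega}(\sU)$ has an expansion $(\cM,T)$ satisfying $\CT_{\ast}[\sU]$.}

\entry{Proof.}In this proof, sentences and formulae are those of $\cM$, with constants allowed. Let
\[
D:=\{\sigma:\cM\models\PR_n(\sigma)\text{ for some standard }n\geq d\}.
\]
This set has three properties.

\begin{enumerate}
\item[(D1)] $D$ is closed under modus ponens. It contains all theorems of $\sU$ in the sense of $\cM$, and all true atomic and negated atomic sentences.
\item[(D2)] $D$ does not contain both a sentence and its negation.
\item[(D3)] If $\varphi(\dot a)\in D$ for every $a\in M$, then $\forall v\,\varphi(v)\in D$.
\end{enumerate}

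\noindent (D1) holds because the $\PR_n$ are increasing. If (D2) failed, we would have $\cM\models\PR_n(\dot a\neq\dot a)$ for some $n$ and $a$, contrary to the reflection axiom of $\sU_{n+1}$ for $x\neq x$. The hypothesis of (D3) says that $\cM$ omits
\[
\{\lnot\PR_n(\varphi(\dot x)):n\in\mathbb{N},\ n\geq d\},
\]
a recursive set of standard formulae in the variable $x$ with the single parameter $\varphi$. By saturation, some finite subset is not realized. Hence $\cM\models\forall a\ \PR_n(\varphi(\dot a))$ for some standard $n$, and Lemma 4.2 gives (D3).\medskip

Call a sentence $\tau$ \textit{consistent} if $\lnot\tau\notin D$. If $\tau$ is consistent, then by (D1) so is one of $\tau\wedge\sigma$ and $\tau\wedge\lnot\sigma$. If $\tau\wedge\exists v\,\varphi(v)$ is consistent, then so is $\tau\wedge\varphi(\dot a)$ for some $a\in M$. Indeed, otherwise (D3) puts $\forall v\,\lnot(\tau\wedge\varphi(v))$ in $D$, and then (D1) puts $\lnot(\tau\wedge\exists v\,\varphi(v))$ in $D$.

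List all sentences as $\langle\sigma_i:i\in\mathbb{N}\rangle$. Let $\tau_0$ be $\forall x\,(x=x)$, which is consistent by (D1) and (D2). Given a consistent $\tau_i$, choose a consistent $\tau_{i+1}$ as follows. Take $\tau_i\wedge\lnot\sigma_i$ if it is consistent. Otherwise take a sentence $\tau_i\wedge\varphi(\dot a)$ if $\sigma_i$ is $\exists v\,\varphi(v)$, and take $\tau_i\wedge\sigma_i$ if $\sigma_i$ is not existential. Put
\[
T:=\{\sigma:(\tau_i\rightarrow\sigma)\in D\text{ for some }i\in\mathbb{N}\}.
\]
Then $T$ includes $D$, is closed under modus ponens, and contains exactly one of $\sigma$ and $\lnot\sigma$ for each $\sigma$. Since $D$ contains all logical validities, $T$ satisfies the clauses for $\lnot$ and $\vee$, and contains $\exists v\,\varphi(v)$ whenever it contains some $\varphi(\dot a)$. Conversely, each existential sentence in $T$ has an instance in $T$ by construction. The atomic clauses and $\GRef_{\sU}$ follow from (D1).\done

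\entry{4.4.~Proof of the Main Theorem.}If $\REF^{\omega}(\sU)\vdash\varphi$, then $\CT_{\ast}[\sU]\vdash\varphi$ by Theorem 3.3. Otherwise $\REF^{\omega}(\sU)+\lnot\varphi$ is consistent. Every consistent theory in a finite language has a countable recursively saturated model \cite{BS}, and Theorem 4.3 expands such a model to a model of $\CT_{\ast}[\sU]+\lnot\varphi$.\done

\entry{4.5.~Remark.}The Main Theorem remains true if $\CT_{\ast}[\sU]$ is supplemented by two further principles studied in \cite{En}: disjunctive correctness (a finite disjunction is true exactly when some disjunct is), and closure of $\sT$ under derivations from true premises. It suffices to check them for the class $T$ of Theorem 4.3.

Let $\langle\sigma_e:e<c\rangle\in M$ be a sequence of sentences. Following \cite{EP}, put $\theta(x):=\bigvee_{e<c}(x=\dot e\wedge\sigma_e)$. All true inequalities are in $\True_d$, so $\theta(\dot e)\leftrightarrow\sigma_e$ is in $D$ for each $e<c$. The sentence asserting that $\{x\in\dot c:\theta(x)\}$ exists is in $D$ as well, and a witness for it in $T$ codes $\{e<c:\sigma_e\in T\}$ in $\cM$. The same applies to the sequences of partial disjunctions and partial conjunctions of the $\sigma_e$. Induction in $\cM$ therefore shows that $T$ commutes with finite disjunctions and conjunctions. Closure under derivations now follows from the deduction theorem and $\GRef_{\sU}$.

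\heading{5.~QUESTIONS}

\noindent Our proof of conservativity passes through a model, and gives no useful bound on the lengths of derivations.

\entry{5.1.~Question.}\textit{If a set-theoretical sentence has a derivation of length $\ell$ in $\CT_{\ast}[\ZF]$, how many iterations of reflection over $\ZF$, as a function of $\ell$, are needed to prove it?}\medskip

\noindent Remark 4.5 uses the fact that $D$ has all inequalities between constants available as premises. The derivation of disjunctive correctness from the truth of logical validities in \cite[Theorem 6.10, $(d)\Rightarrow(e)$]{En} appears to use these inequalities too, although they are not theorems of the base theory. Lemma 3.2 avoids them, so nothing above depends on the answer to the next question. A related problem about languages without closed terms is raised by Cie\'sli\'nski \cite[Question 2]{Ci}.

\entry{5.2.~Question.}\textit{Can disjunctive correctness be derived in $\CT_{\ast}[\ZF]$ when, as here, $\Prov_{\ZF}$ has no axioms about the constants?}

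\end{document}
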